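\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rr}{\mathring{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Noncompact Einstein attractors]{A short proof that noncompact Einstein spaces attract the Einstein flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that noncompact negative Einstein spaces of dimension $n\geq4$ with non-positive Weyl tensor are attractors for the vacuum Einstein flow. The gauge, the regularity of the data and the estimates are those of the original theorem. We write the equations as a third order system for the metric and the mean curvature. One linear estimate then gives existence, uniqueness and decay, through a contraction on the whole future. The argument applies to every strictly stable negative Einstein metric of bounded geometry. This class is strictly larger, since a non-positive Weyl tensor necessarily vanishes.
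\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
If $(M,\ga)$ is an $n$-dimensional Riemannian manifold with $\Ric[\ga]=-(n-1)\ga$, then the cone $-\di t^2+t^2\ga$ is a vacuum spacetime. For closed $M$, Andersson and Moncrief \cite{AM} proved its future stability under assumptions on the Einstein operator and the moduli space of $\ga$. For noncompact $M$, Wang and Yuan \cite{WY} treated three-dimensional hyperbolic space, and Wang \cite{W} treated dimensions $n\geq4$ under a sign condition on the Weyl tensor. The purpose of this paper is to reprove the theorem of \cite{W} in a simpler way.

\subsection{Main result}
We consider spacetime metrics in Gaussian gauge,
\[
\breve g=-\di t^2+t^2g(t),\qquad t\geq t_0>0 .
\]
The rescaled second fundamental form is $k=-\frac1{2t}\p_t(t^2g)$. A \emph{rescaled data set} is a pair $(g_0,k_0)$, prescribed at $t=t_0$, that satisfies
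\begin{equation}\label{constraints}
R[g_0]-|k_0|_{g_0}^2+(\tr_{g_0}k_0)^2=0,\qquad \dive_{g_0}k_0=\di\tr_{g_0}k_0 .
\end{equation}
Throughout, $N>\frac n2$ is a fixed integer. Solutions are taken in the class
\begin{equation}\label{class}
g-\ga\in C_tH^{N+2}\cap C^1_tH^{N+1},\qquad \tr_gk+n\in C_tH^{N+2}.
\end{equation}

\begin{definition}[\cite{W}]
The Weyl tensor $W[\ga]$ is \emph{non-positive} if $\int_MW[\ga]_{ipjq}A^{ij}A^{pq}\,\di\mu_\ga\leq0$ for all symmetric $A\in L^2(M,\ga)$.
\end{definition}

\begin{theorem}[Wang \cite{W}]\label{thm-main}
Let $n\geq4$, $0<\delta<1$ and $i_0>0$. Let $\ga$ be a metric on $M$ with $\Ric[\ga]=-(n-1)\ga$ and non-positive Weyl tensor. Let $(g_0,k_0)$ be a rescaled data set, with $g_0$ smooth, complete and of injectivity radius at least $i_0$. Suppose that, in the Sobolev norms of $g_0$,
\begin{equation}\label{small}
\|g_0-\ga\|^2_{H^{N+2}}+\|k_0+g_0\|^2_{H^{N+1}}+\|\tr_{g_0}k_0+n\|^2_{H^{N+2}}\leq\vep^2 .
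\end{equation}
If $\vep$ is small enough, the vacuum Einstein equations have a unique solution $\breve g=-\di t^2+t^2g$ of class \eqref{class} with these data. It exists for all $t\geq t_0$, and
\begin{align}
\|t\p_tg\|_{H^{N+1}}+\|\Ric[g]+(n-1)g\|_{H^N}&\leq C\vep\,(t/t_0)^{-(1-\delta)},\label{decay}\\
\|g-\ga\|_{H^{N+2}}+\|W[g]-W[\ga]\|_{H^N}&\leq C\vep .\label{bound}
\end{align}
As $t\to\infty$, $g(t)$ converges in $H^{N+1}$ to a metric $g_\infty$ with $\Ric[g_\infty]=-(n-1)g_\infty$ and $\|g_\infty-\ga\|_{H^{N+2}}\leq C\vep$. The norms in the conclusion may be those of $g(t)$ or of $\ga$. The constant $C$ and the threshold for $\vep$ depend only on $n,N,\delta,i_0$.
\end{theorem}

The statement in \cite{W} has $\delta<\frac16$, and leaves the dependence on $\delta$, $i_0$ and $t_0$ implicit.

We deduce Theorem \ref{thm-main} from a more general result. Put $(\Rr v)_{ij}=R_{ipjq}v^{pq}$, with the sign for which $\Rr\ga=\Ric[\ga]$. Let $\mathcal A=-\Delta_\ga-2\Rr$ be the Einstein operator of $\ga$. We call $\ga$ \emph{strictly stable} if, for some $\lambda>0$,
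\begin{equation}\label{gap}
\langle\mathcal Av,v\rangle_{L^2}\geq\lambda\|v\|_{L^2}^2\quad\text{for all symmetric $2$-tensors }v\in C_c^\infty .
\end{equation}
A metric has \emph{bounded geometry} if it is complete, has positive injectivity radius, and its curvature tensor and each of its covariant derivatives are bounded.

\begin{theorem}\label{thm-general}
Let $n\geq3$, and let $\ga$ be a metric of bounded geometry with $\Ric[\ga]=-(n-1)\ga$ that satisfies \eqref{gap}. Fix $\mu\in(0,1)$ with $\mu(n-1-\mu)<\lambda$. Let $(g_0,k_0)$ be a rescaled data set that satisfies \eqref{small} in the norms of $\ga$. Then the conclusions of Theorem \ref{thm-main} hold with $1-\delta$ replaced by $\mu$. The constants depend only on $n,N,\lambda,\mu$ and the bounds on the geometry of $\ga$.
\end{theorem}

\begin{remark}
By Lemma \ref{lem-weyl}, the backgrounds in Theorem \ref{thm-main} are hyperbolic. By Lemma \ref{lem-gap}, Theorem \ref{thm-general} also covers backgrounds with nonzero Weyl tensor, such as complex hyperbolic space.
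\end{remark}

\subsection{Related works}
The proof in \cite{W} estimates the spacetime Weyl tensor. It uses two Maxwell-type systems, div-curl systems for the spatial Weyl tensor and for $k$, a commutation identity at every order, and a bootstrap on top of a local existence theorem. It is designed to avoid spectral bounds. We use the bound \eqref{gap} instead, and need none of those steps.

The following ideas come from earlier work.
\begin{itemize}
\item The bound \eqref{gap} follows from Koiso's Bochner formula \cite{K} (see also \cite[Chapter 12]{B}). This is remarked in \cite{W} for compact $M$.
\item Andersson and Moncrief \cite{AM} obtained decay from the spectrum of $\mathcal A$ through a corrected wave energy, in a different gauge. Lemma \ref{lem-wave} uses an energy of this kind.
\item Choquet-Bruhat and Ruggeri \cite{CR} derived a wave equation for $k$, and hence a third order system for $g$, in harmonic slicing (see also \cite{CY}).
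\item In Gaussian gauge, Fournodavlos and Luk \cite{FL} made the mean curvature an independent unknown. They recovered its missing derivative by a renormalization and an elliptic estimate, as is also done in \cite{WY,W}. Proposition \ref{prop-linear} is a linear form of their device.
\end{itemize}
Wang and Yuan \cite{WY} explain that the wave equation for $k$ is hard to use globally when a massive scalar field is present, because the top derivative of the mean curvature does not decay. In vacuum it does decay.

\subsection{Comments on the proof}
Let $\tau=\ln(t/t_0)$, $h=g-\ga$ and $\theta=\tr_gk+n$. A dot denotes $\p_\tau$, and $D$ is the connection of $\ga$. Let $P$ be the damped wave operator that equals $\p_\tau^2+(n-1)\p_\tau+\mathcal A$ when $g=\ga$. The Einstein equations imply
\[
P\dot h=2D^2\theta+2\dot\theta\ga+\text{quadratic terms},\qquad \dot\theta+\theta=\tfrac14|\dot h|_g^2 .
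\]
The first equation needs two derivatives of $\theta$, and the second seems to supply only one. We therefore apply $P$ to the second equation. By the first equation, the third derivatives of $h$ then cancel on the right, and
\[
P(\dot\theta+\theta)=\text{quadratic terms}.
\]
Both equations now have the form $P(\dot f+\kappa f)=F$ with $\kappa\in\{0,1\}$. Their linear coupling is triangular, and every quadratic term has a decaying factor. So one estimate for this linear equation solves the system on $[0,\infty)$ by contraction.

\subsection{Outline of the paper}
Section \ref{sec-prelim} collects standard facts and checks \eqref{gap}. Section \ref{sec-eq} derives the third order system and shows that it is equivalent to the Einstein equations. Section \ref{sec-energy} proves the linear estimate and the two theorems. The appendix compares the norms of $g_0$, $g(t)$ and $\ga$.

\section{Preliminary}\label{sec-prelim}

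\subsection{Geometric notations}
We set
\[
u=k+g=-\tfrac12\dot h,\qquad (u^2)_{ij}=g^{pq}u_{ip}u_{qj}.
\]
The symbols $\n,\Delta,\dive,\tr,\Ric$ refer to $g$. Round brackets on indices denote symmetrization, and $*$ denotes a linear combination of contractions. Define
\[
L=L_h=g^{ij}D_iD_j,\qquad P=P_h=\p_\tau^2+(n-1)\p_\tau-L+B .
\]
Here $B=-2\Rr[\ga]$ on symmetric $2$-tensors, and $B=2(n-1)$ on functions. Since $\mathcal A(f\ga)=(-\Delta_\ga f+Bf)\ga$, the bound \eqref{gap} gives $-\Delta_\ga+B\geq\lambda$ in both cases.

\subsection{Lorentzian geometric equations}
For any metric $\breve g=-\di t^2+t^2g$, write the components of its Ricci tensor as $E_{ij}=\breve R_{ij}$, $J_i=t\breve R_{ti}$ and $\rho=t^2\breve R_{tt}$. The standard $1+n$ formulas read
\begin{align}
E&=\Ric+(n-1)g-\dot u-(n-1)u-(\tr u)(g-u)-2u^2,\label{E}\\
J&=\di\tr u-\dive u,\label{J}\\
\rho&=\p_\tau\tr u+\tr u-|u|_g^2.\label{rho}
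\end{align}
The constraints \eqref{constraints} say that $\rho+\tr E=0$ and $J=0$ at $\tau=0$. With $\beta=n-1-\tr u$, the contracted Bianchi identity of $\breve g$ splits into
\begin{align}
\dot\rho+2\beta\rho+\tr\dot E&=2\dive J,\label{B1}\\
2\dot J+2\beta J&=2\dive E-\di\tr E+\di\rho .\label{B2}
\end{align}
Since $\dot g=-2u$, the variation formula for the Ricci tensor \cite[Theorem 1.174]{B} gives
\begin{equation}\label{var}
\p_\tau\Ric=\Delta_Lu-\n^2\tr u+2\n_{(i}J_{j)},
\end{equation}
where $(\Delta_Lu)_{ij}=\Delta u_{ij}+2(\Rr[g]u)_{ij}-2\Ric_{p(i}u^p_{j)}$.

\subsection{Sobolev norms}
Let $\ga$ have bounded geometry, and write $\|\cdot\|_s$ for the norm of $H^s(M,\ga)$. The constants in $\lesssim$ depend only on the quantities listed in Theorem \ref{thm-general}. The letter $r$ denotes a small constant, fixed in Section \ref{sec-closure}. We use three standard facts.

(S1) $C_c^\infty$ is dense in $H^s$, $H^N\subset L^\infty$, and
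\begin{equation}\label{prod}
\|a*b\|_s\lesssim\|a\|_p\|b\|_q\qquad\text{if }0\leq s\leq p,q\text{ and }p+q\geq s+N
\end{equation}
(see \cite{H}). In particular, if $\|h\|_{N+2}\leq r$, the Neumann series gives $\|g^{-1}-\ga^{-1}\|_{N+2}\lesssim r$.

(S2) $1-\Delta_\ga:H^{s+2}\to H^s$ is an isomorphism (see \cite{S}). By \eqref{prod} and perturbation, the same holds for $1-L$, with uniform bounds, if $\|h\|_{N+2}\leq r$ and $0\leq s\leq N$.

(S3) Let $\|h\|_{N+2}+\|\dot h\|_{N+1}\leq r$ on $[0,T]$, and let $0\leq s\leq N$. For $F\in L^\infty H^s$ and data in $H^{s+1}\times H^s$, the linear wave equation $Pv=F$ has a unique solution $v\in CH^{s+1}\cap C^1H^s$. Solutions in $CH^1\cap C^1L^2$ obey the usual energy identity. See \cite[Appendix III]{CB}, \cite{HKM} and \cite[Chapter 3, \S8]{LM}. The Euclidean statements transfer to $M$ through uniform charts and finite speed of propagation.

On a time interval $[0,T]$ or $[0,\infty)$, define, for $\kappa\in\{0,1\}$,
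\[
[F]_s=\sup_\tau e^{\mu\tau}\|F\|_s,\qquad
\|f\|_{X^s_\kappa}=\sup_\tau e^{\kappa\mu\tau}\|f\|_{s+2}+[\dot f]_{s+1}+[\ddot f]_s .
\]
Let $X^s_\kappa$ be the space of $f\in CH^{s+2}\cap C^1H^{s+1}\cap C^2H^s$ for which this norm is finite. Our unknown is a pair $w=(h,\theta)\in X^s:=X^s_0\times X^s_1$. Thus $\theta$ decays, while $h$ is only bounded.

\subsection{The background metric}

\begin{lemma}\label{lem-weyl}
If $\Ric[\ga]=-(n-1)\ga$ and $W=W[\ga]$ is non-positive, then $\ga$ has constant curvature $-1$.
\end{lemma}

\begin{proof}
By localizing $A$, we get $W_{ipjq}A^{ij}A^{pq}\leq0$ at each point. The choice $A=\xi\otimes\xi\pm\zeta\otimes\zeta$ gives $\pm2W(\xi,\zeta,\xi,\zeta)\leq0$. So all sectional curvatures of the algebraic curvature tensor $W$ vanish, and $W=0$.
\end{proof}

\begin{lemma}[cf.\ \cite{K,B}]\label{lem-gap}
If $\Ric[\ga]=-(n-1)\ga$ and the sectional curvatures are at most $-a^2<0$, then \eqref{gap} holds with $\lambda=(n-2)a^2$.
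\end{lemma}

\begin{proof}
Integrating by parts and commuting derivatives,
\[
\tfrac12\|D_iv_{jl}-D_jv_{il}\|_0^2+\|D^iv_{ij}\|_0^2=\|Dv\|_0^2-(n-1)\|v\|_0^2-\langle\Rr v,v\rangle_{L^2}.
\]
Hence $\langle\mathcal Av,v\rangle_{L^2}\geq\int_M\big((n-1)|v|^2-\langle\Rr v,v\rangle\big)\di\mu_\ga$. At a point, diagonalize $v$, with eigenvalues $v_i$. Let $K_{ij}$ be the sectional curvatures of the coordinate planes. Since $\sum_{j\neq i}K_{ij}=-(n-1)$, the integrand equals
\[
-\tfrac12\sum_{i\neq j}K_{ij}(v_i+v_j)^2\geq a^2\big((n-2)|v|^2+(\tr_\ga v)^2\big).\qedhere
\]
\end{proof}

\section{The main equations}\label{sec-eq}

From here until the end of Section \ref{sec-closure}, we assume the hypotheses of Theorem \ref{thm-general}.

\subsection{The reduced system}
We treat $\theta$ as an unknown independent of $h$, and put $\phi=\tr u-\theta$.

Let $U$ be the list of all $D^i\p_\tau^jh$ and $D^i\p_\tau^j\theta$ with $i+j\leq2$. Let $V$ be the same list with $h,Dh,D^2h$ removed. Then $\sup_\tau\|U\|_s+[V]_s\lesssim\|w\|_{X^s}$. An \emph{error term} is a finite sum of contractions of products of two or more entries of $U$, at least one of which belongs to $V$. The coefficients may contain $\ga^{\pm1}$, $g^{-1}$ and the curvature of $\ga$. By \eqref{prod}, every error term $Q$ satisfies
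\begin{equation}\label{Q}
[Q(w)]_N\lesssim\|w\|_{X^N}^2,\qquad [Q(w)-Q(w')]_{N-1}\lesssim r\|w-w'\|_{X^{N-1}}
\end{equation}
whenever $\|w\|_{X^N},\|w'\|_{X^N}\leq r$.

\begin{lemma}\label{lem-id}
There are error terms $Q_1,Q_2$ such that, with $S=Pu+D^2\theta+\dot\theta\ga-Q_1$,
\begin{align}
\p_\tau(E+\phi g)-2\n_{(i}J_{j)}+\n^2\phi&=-S,\label{id1}\\
P|u|_g^2&=Q_2+2\langle u,S\rangle_g .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E} and \eqref{var}, the left side of \eqref{id1} equals
\[
-\ddot u-(n-1)\dot u+\Delta_Lu-2(n-1)u-\n^2\theta-\p_\tau\big(\theta g-(\tr u)u+2u^2\big).
\]
At $g=\ga$ we have $\Delta_L-2(n-1)=L-B$. In general, $\n-D$ is a tensor $\Gamma=g^{-1}*Dh$. The curvature tensors of $g$ and $\ga$ differ by terms $D\Gamma$ and $\Gamma*\Gamma$, and $g^{-1}-\ga^{-1}=-g^{-1}h\ga^{-1}$. So, up to error terms, the expression above is $-Pu-D^2\theta-\dot\theta\ga$. This defines $Q_1$.

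By the Leibniz rule, the third derivatives of $h$ enter $P|u|_g^2$ only through $2\langle u,\ddot u-Lu\rangle_g$. Hence $P|u|_g^2-2\langle u,Pu\rangle_g$ is an error term. So is $\langle u,Pu-S\rangle_g$, and \eqref{id2} follows.
\end{proof}

The \emph{reduced system} is
\begin{subequations}\label{red}
\begin{align}
P(\dot\theta+\theta)&=Q_2(w),\label{red-theta}\\
P\dot h&=2D^2\theta+2\dot\theta\ga-2Q_1(w).\label{red-h}
\end{align}
\end{subequations}
The second equation says that $S=0$. We prescribe $w,\dot w,\ddot w$ at $\tau=0$ by
\begin{equation}\label{data}
\begin{gathered}
h=g_0-\ga,\qquad u=k_0+g_0,\qquad E=0,\\
\theta=\tr u,\qquad \dot\theta+\theta=|u|_g^2,\qquad \ddot\theta+\dot\theta=\p_\tau|u|_g^2 .
\end{gathered}
\end{equation}
The condition $E=0$ determines $\dot u(0)$ through \eqref{E}. By \eqref{small} and \eqref{prod},
\begin{equation}\label{data-small}
\|w(0)\|_{N+2}+\|\dot w(0)\|_{N+1}+\|\ddot w(0)\|_N\lesssim\vep .
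\end{equation}

\subsection{Equivalence with the Einstein equations}

\begin{proposition}\label{prop-equiv}
Let $w\in X^N$ with $\|w\|_{X^N}\leq r$. Then $w$ solves \eqref{red} with data \eqref{data} if and only if $\theta=\tr u$ and $\breve g$ is a vacuum metric with data $(g_0,k_0)$.
\end{proposition}

\begin{proof}
In either case the equations give $\ddot u\in L^\infty H^{N-1}$. So $\breve g$ is of class $C^2\cap H^3_{\mathrm{loc}}$, and the identities above hold almost everywhere.

Suppose that $E,J,\rho,\phi$ vanish. Then $S=0$ by \eqref{id1}, and $\dot\theta+\theta=|u|_g^2$ by \eqref{rho}. With \eqref{id2}, this gives \eqref{red} and \eqref{data}.

Conversely, assume \eqref{red} and \eqref{data}. By \eqref{id2}, the function $\dot\theta+\theta-|u|_g^2$ is annihilated by $P$. It has zero data, so it vanishes by (S3). Hence $\rho=\dot\phi+\phi$. Subtracting the trace of \eqref{id1} from \eqref{B1}, we obtain
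\[
\ddot\phi+(n-1-2\tr u)\dot\phi-\Delta\phi+2(n-1)\phi=0 .
\]
At $\tau=0$ we have $\phi=0$, and $\dot\phi=\rho=-\tr E=0$ by \eqref{constraints}. The energy estimate for this wave equation gives $\phi=0$, and so $\rho=0$.

Now \eqref{id1} reads $\dot E_{ij}=2\n_{(i}J_{j)}$. Put
\[
Z=2\int_0^\tau J\,\di\sigma\in C^1H^N,\qquad Y_{ij}=E_{ij}-\n_{(i}Z_{j)}\in CH^{N-1}.
\]
Then, by \eqref{B2},
\[
\dot Y_{ij}=\dot\Gamma^l_{ij}Z_l,\qquad
\ddot Z+\beta\dot Z-\Delta Z-\Ric(Z)=2\dive Y-\di\tr Y .
\]
Since $\dot\Gamma=g^{-1}*\n u$ is bounded in $H^N$, we have $\|\dot Y\|_1\lesssim\|Z\|_1$. The fields $Z$, $\dot Z=2J$ and $Y$ vanish at $\tau=0$. So the energy estimate for $Z$ shows that $e=\|Z\|_1^2+\|\dot Z\|_0^2+\|Y\|_1^2$ satisfies $e(\tau)\lesssim\int_0^\tau e$. Thus $e=0$, which gives $J=0$ and $E=0$.
\end{proof}

\section{Energy estimates}\label{sec-energy}

In Sections \ref{sec-wave} and \ref{sec-third}, $P=P_h$ for a given $h\in X_0^{N-1}$ with $\|h\|_{X_0^N}\leq r$. The constants do not depend on the time interval. We may therefore prove the estimates on $[0,T]$, where all suprema are finite.

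\subsection{Estimates for the damped wave equation}\label{sec-wave}

\begin{lemma}\label{lem-wave}
For $0\leq s\leq N$, the solution of $Pv=F$ satisfies
\[
[v]_{s+1}+[\dot v]_s\lesssim\|v(0)\|_{s+1}+\|\dot v(0)\|_s+[F]_s .
\]
\end{lemma}

\begin{proof}
Let $s=0$. Put $y=e^{\mu\tau}v$, $\omega=n-1-2\mu>0$ and $m=\mu(n-1-\mu)<\lambda$. Then
\[
\ddot y+\omega\dot y-D_i(g^{ij}D_jy)+(B-m)y=G:=e^{\mu\tau}F-(D_ig^{ij})D_jy .
\]
Consider the quadratic form
\[
q(y)=\int_M\big(g^{ij}\langle D_iy,D_jy\rangle_\ga+\langle(B-m)y,y\rangle_\ga\big)\di\mu_\ga .
\]
When $g=\ga$, we have both $q(y)\geq(\lambda-m)\|y\|_0^2$ and $q(y)\geq\|Dy\|_0^2-C\|y\|_0^2$. Hence $q(y)$ is comparable to $\|y\|_1^2$, and this persists for small $r$. The energy
\[
\mathcal E=q(y)+\tfrac12\|\dot y\|_0^2+\tfrac12\|\dot y+\omega y\|_0^2
\]
is therefore comparable to $\|y\|_1^2+\|\dot y\|_0^2$. Pairing the equation with $2\dot y+\omega y$ gives
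\[
\dot{\mathcal E}+\omega\big(q(y)+\|\dot y\|_0^2\big)=\langle G,2\dot y+\omega y\rangle_{L^2}+\int_M(\p_\tau g^{ij})\langle D_iy,D_jy\rangle_\ga\,\di\mu_\ga .
\]
The right side is $\lesssim[F]_0\,\mathcal E^{1/2}+r\mathcal E$. So $\dot{\mathcal E}\leq-c\,\mathcal E+C[F]_0^2$ for some $c>0$, which proves the case $s=0$. The same argument applies to tensors of any rank if $B$ is replaced by the constant $\lambda$.

For $s\geq1$, we apply this variant to $D^sv$, which solves
\[
\big(\p_\tau^2+(n-1)\p_\tau-L+\lambda\big)D^sv=D^sF+(D^sL-LD^s)v+\lambda D^sv-D^s(Bv).
\]
The commutator consists of curvature terms of order at most $s$ in $v$, and of the terms $D^jg^{-1}*D^{s+2-j}v$ with $1\leq j\leq s$. By \eqref{prod}, with $p=N+2-j$ and $q=j-1$, the latter have $L^2$ norm $\lesssim r\|v\|_{s+1}$. Hence
\[
[D^sv]_1+[D^s\dot v]_0\lesssim\|v(0)\|_{s+1}+\|\dot v(0)\|_s+[F]_s+[v]_s+r[v]_{s+1}.
\]
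We add the estimate at level $s-1$, which also bounds $[v]_s$, and absorb the last term. The lemma follows by induction.
\end{proof}

\subsection{Estimates for the third order equation}\label{sec-third}

\begin{proposition}\label{prop-linear}
Let $\kappa\in\{0,1\}$ and $1\leq s\leq N$. Given $F$ and data with
\[
K:=\|f(0)\|_{s+2}+\|\dot f(0)\|_{s+1}+\|\ddot f(0)\|_s+[F]_s<\infty,
\]
the equation $P(\dot f+\kappa f)=F$ has a unique solution $f\in X^s_\kappa$, and $\|f\|_{X^s_\kappa}\lesssim K$.
\end{proposition}

\begin{proof}
By (S3) and Lemma \ref{lem-wave}, $v=\dot f+\kappa f$ is uniquely determined and $[v]_{s+1}+[\dot v]_s\lesssim K$. Integrating in time determines $f\in C^1H^{s+1}$. It remains to gain one derivative of $f$. Set
\[
z=(1-L)f+\dot v,\qquad \Lambda=(\p_\tau g^{ij})D_iD_j(1-L)^{-1}.
\]
By (S1) and (S2), $\Lambda$ has norm $\lesssim re^{-\mu\tau}$ on $H^{s-1}$ and on $H^s$. The second derivatives of $v$ enter $\dot z+\kappa z$ only through $\ddot v-Lv$. So the equation $Pv=F$ gives
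\[
\dot z+\kappa z+\Lambda z=F+(1-B)v+(\kappa+1-n+\Lambda)\dot v .
\]
This linear ODE holds in $H^{s-1}$, and it is uniquely solvable in both $H^{s-1}$ and $H^s$. Its initial value and right side lie in $H^s$. Hence $z\in CH^s$, and
\[
\|z(\tau)\|_s\lesssim e^{-\kappa\tau}K+\int_0^\tau e^{-\kappa(\tau-\sigma)-\mu\sigma}\big(K+r\|z(\sigma)\|_s\big)\di\sigma .
\]
Since $0<\mu<1$, we have $\int_0^\tau e^{-\kappa(\tau-\sigma)-\mu\sigma}\di\sigma\lesssim e^{-\kappa\mu\tau}$. For small $r$, it follows that $\|z\|_s\lesssim Ke^{-\kappa\mu\tau}$.

By (S2), $f=(1-L)^{-1}(z-\dot v)$ is continuous in $H^{s+2}$, with $\|f\|_{s+2}\lesssim Ke^{-\kappa\mu\tau}$. The other bounds follow from $\dot f=v-\kappa f$ and $\ddot f=\dot v-\kappa\dot f$.
\end{proof}

\subsection{Closure of the fixed point argument}\label{sec-closure}

\begin{proof}[Proof of Theorem \ref{thm-general}]
\emph{Existence.} Let
\[
\mathcal B=\{w\in X^{N-1}:\|w\|_{X^N}\leq r\}.
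\]
This set is closed in $X^{N-1}$, by weak lower semicontinuity of the norms. For $w=(h,\theta)\in\mathcal B$, define $\Phi(w)=(\hat h,\hat\theta)$ by solving, in this order and with the data \eqref{data},
\[
P_h(\p_\tau+1)\hat\theta=Q_2(w),\qquad
P_h\p_\tau\hat h=2D^2\hat\theta+2(\p_\tau\hat\theta)\ga-2Q_1(w).
\]
Note that $[D^2\hat\theta]_s+[\p_\tau\hat\theta]_s\lesssim\|\hat\theta\|_{X^s_1}$. We apply Proposition \ref{prop-linear} twice with $s=N$, and use \eqref{Q} and \eqref{data-small}. This gives $\Phi(w)\in X^N$ and
\begin{equation}\label{self}
\|\Phi(w)\|_{X^N}\leq C\vep+C\|w\|_{X^N}^2 .
\end{equation}

For $w,w'\in\mathcal B$, the difference $\Phi(w)-\Phi(w')$ solves the same linear system with zero data. The sources $Q_i(w)$ are replaced by $Q_i(w)-Q_i(w')$. There are also the additional sources $(L_h-L_{h'})v'$, with $v'=(\p_\tau+1)\hat\theta'$ in the first equation and $v'=\p_\tau\hat h'$ in the second. By \eqref{prod} and \eqref{self}, for $\vep\leq r$,
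\[
[(L_h-L_{h'})v']_{N-1}\lesssim\sup_\tau\|h-h'\|_N\,[v']_{N+1}\lesssim r\|w-w'\|_{X^{N-1}} .
\]
So Proposition \ref{prop-linear} with $s=N-1$, together with \eqref{Q}, gives
\[
\|\Phi(w)-\Phi(w')\|_{X^{N-1}}\leq Cr\|w-w'\|_{X^{N-1}} .
\]

Fix $r$ so small that the preceding results apply and $Cr\leq\frac14$. Then take $\vep\leq r$ with $C\vep\leq r/4$. Now $\Phi$ is a contraction of $\mathcal B$, on $[0,\infty)$ and on every $[0,T]$. By \eqref{self}, its fixed point $w\in X^N$ on $[0,\infty)$ satisfies
\begin{equation}\label{final}
\|w\|_{X^N}\leq2C\vep\leq r/2 .
\end{equation}
By Proposition \ref{prop-equiv}, it defines a global vacuum solution of class \eqref{class}.

\emph{Uniqueness.} Let $g'$ be another solution of class \eqref{class} on some interval $[0,T]$, and put $w'=(g'-\ga,\tr_{g'}u')$. The equations $E=0$ and $\rho=0$ give $w'\in X^N$, and show that $w'$ has the data \eqref{data}. The norm of $w'$ on $[0,T']$ is continuous in $T'$ and is at most $r/2$ at $T'=0$. As long as it is at most $r$, Proposition \ref{prop-equiv} shows that $w'$ is a fixed point of $\Phi$ on $[0,T']$. Then $w'=w$ there, and the norm is at most $r/2$. Hence $w'=w$ on $[0,T]$.

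\emph{Estimates.} Recall that $e^{\tau}=t/t_0$ and $t\p_tg=\dot h$. By \eqref{E},
\[
\Ric+(n-1)g=\dot u+(n-1)u+\theta(g-u)+2u^2 .
\]
So \eqref{final} gives \eqref{decay} with exponent $\mu$. It also gives \eqref{bound}, because the curvature tensors of $g$ and $\ga$ differ by $\lesssim\|h\|_{N+2}$ in $H^N$.

Since $\dot h$ is integrable in $H^{N+1}$, the metric $g$ converges in $H^{N+1}$ to a limit $g_\infty$. Weak lower semicontinuity gives $\|g_\infty-\ga\|_{N+2}\lesssim\vep$. By \eqref{prod}, $\Ric[g]-\Ric[g_\infty]\to0$ in $H^{N-1}$, so \eqref{decay} implies $\Ric[g_\infty]=-(n-1)g_\infty$. Finally, by Lemma \ref{lem-norms}, the norms of $\ga$ may be replaced by those of $g(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By Lemma \ref{lem-weyl}, $\ga$ has constant curvature $-1$. By Lemma \ref{lem-inj}, it has bounded geometry, with bounds that depend only on $n$ and $i_0$, and $\frac12\ga\leq g_0\leq2\ga$. By Lemma \ref{lem-norms}, \eqref{small} holds in the norms of $\ga$, with $C\vep$ in place of $\vep$. Lemma \ref{lem-gap} gives \eqref{gap} with $\lambda=n-2$. For $\mu=1-\delta$,
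\[
\lambda-\mu(n-1-\mu)=(1-\mu)(n-2-\mu)>0 .
\]
So Theorem \ref{thm-general} applies. \qed

\appendix

\section{Comparison of Sobolev norms}

Define $p_j\in[2,\infty]$ by $\frac1{p_j}=\frac12-\frac j{2N}$ for $0\leq j\leq N$. Since $\frac1{2N}<\frac1n$, the scalar Sobolev inequalities
\begin{equation}\label{sob}
\|f\|_{L^{p_{j+1}}}\leq C\big(\|f\|_{L^{p_j}}+\|\di f\|_{L^{p_j}}\big),\qquad0\leq j<N,
\end{equation}
hold on $\mathbb R^n$ and on manifolds of bounded geometry \cite{H}. By Kato's inequality $|\di|T||\leq|\n T|$, they imply $H^j\subset L^{p_j}$ for tensors. These embeddings and H\"older's inequality imply \eqref{prod}, because $\frac1{p_j}+\frac1{p_{N-j}}=\frac12$.

\begin{lemma}\label{lem-norms}
Let $\ga$ have bounded geometry, and let $\frac12\ga\leq g\leq2\ga$. Suppose that $g-\ga$ is small in the $H^{N+2}$ norm of one of the two metrics. Then their $H^s$ norms are uniformly equivalent for $0\leq s\leq N+2$.
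\end{lemma}

\begin{proof}
The inequalities \eqref{sob} pass from $\ga$ to $g$, so \eqref{prod} holds for the norms of both metrics. The difference $\Gamma$ of the connections can be written as $g^{-1}*D(g-\ga)$ and as $\ga^{-1}*\n(g-\ga)$. By the Neumann series, it is bounded in the $H^{N+1}$ norm of the metric in the hypothesis. For $s\leq N+1$, multiplication by $\Gamma$ is then bounded on $H^s$ of that metric. Since $\n T-DT=\Gamma*T$, equivalence at order $s$ implies equivalence at order $s+1$. The case $s=0$ is clear.
\end{proof}

\begin{lemma}\label{lem-inj}
Let $g_0$ be complete with injectivity radius at least $i_0$, and let $\ga$ have constant curvature $-1$. Suppose that $\|g_0-\ga\|_{H^N(g_0)}$ is small in terms of $n,N,i_0$. Then $\frac12\ga\leq g_0\leq2\ga$, and $\ga$ is complete with injectivity radius at least $c(n,i_0)>0$.
\end{lemma}

\begin{proof}
We use two results of Croke \cite[Theorem 11 and Proposition 14]{C}, which need no curvature bound. For the metric $g_0$, every smooth domain $\Omega\Subset B(x,i_0/2)$ satisfies $\vol(\p\Omega)^n\geq c_n\vol(\Omega)^{n-1}$. Moreover, $\vol B(x,\ell)\geq c_n\ell^n$ for $\ell\leq i_0/2$.

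By symmetrization, the first result gives \eqref{sob} for functions supported in $B(x,i_0/2)$. We apply it $N$ times, with Kato's inequality and Lipschitz cutoffs on shrinking balls about $x$. This gives $|T|(x)\leq C(n,N,i_0)\|T\|_{H^N(g_0)}$ for every tensor $T$. Taking $T=g_0-\ga$ gives $\frac12\ga\leq g_0\leq2\ga$, so $\ga$ is complete.

By the second result, the unit balls of $\ga$ have volume bounded below in terms of $n$ and $i_0$. On a complete manifold with bounded sectional curvature, such a volume bound gives a lower bound for the injectivity radius \cite[Theorem 4.7]{CGT}.
\end{proof}

\end{document}
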